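# Multipath fading at high SNR by counting: a short proof of the Koch–Lapidoth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Lapidoth showed that the capacity of a noncoherent multipath fading channel is bounded in the SNR if the path variances decay exponentially or more slowly. They also showed that it is unbounded if the variances decay faster, and asymptotic to log log SNR if there are finitely many paths. We derive all three statements from one short lemma: for every input, the mutual information equals, up to a constant per symbol, the entropy of the integer sequence ⌊log(received power)⌋. What remains is elementary counting. As a by-product, the capacity with finitely many but at least two paths is log log SNR − log log log SNR + O(1).

## 1. The theorem

Logarithms are natural. We write $H$ for discrete entropy, $h$ for differential entropy, and $X^n=(X_1,\dots,X_n)$. The channel is

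$$Y_k=\sum_{\ell\ge0}F_{k,\ell}\,X_{k-\ell}+Z_k\qquad(k\ge1),$$

with complex inputs, and $X_j=0$ for $j\le0$.

The noise $Z_k$ is i.i.d. circularly symmetric Gaussian, normalized to variance 1. For each $\ell$, the gain process $(F_{k,\ell})_{k\ge1}$ is complex, stationary and of mean zero, with variance $\alpha_\ell$ and differential entropy rate $h_\ell$. It need not be Gaussian or ergodic. The gain processes, the noise and the input are mutually independent. We assume

$$\alpha_0>0,\qquad \bar\alpha:=\sup_\ell\alpha_\ell<\infty,\qquad \delta:=\sup_{\ell:\,\alpha_\ell>0}\bigl(\log(\pi e\alpha_\ell)-h_\ell\bigr)<\infty .$$

Since Gaussians maximize entropy, $\delta\ge0$. As in [1], the capacity at SNR $P$ is

$$C(P)=\liminf_{n\to\infty}\frac1n\sup I(X^n;Y^n),$$

where the supremum is over inputs with $\sum_{k=1}^n\mathbb E|X_k|^2\le nP$.

**Theorem 1** (Koch and Lapidoth [1, Theorems 1 and 3]). *With the conventions $0/0=0$ and $a/0=\infty$ for $a>0$:*

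*(i) If $\liminf_{\ell\to\infty}\alpha_{\ell+1}/\alpha_\ell>0$, then $\sup_P C(P)<\infty$.*

*(ii) If $\frac1\ell\log\frac1{\alpha_\ell}\to\infty$, then $\sup_P C(P)=\infty$.*

*(iii) If only finitely many $\alpha_\ell$ are nonzero, then $C(P)/\log\log P\to1$ as $P\to\infty$.*

The arXiv version of [1] assumes $\inf\{h_\ell:\alpha_\ell>0\}>-\infty$ in place of $\delta<\infty$. That assumption implies ours, because $\bar\alpha<\infty$. Ours is the condition that appears in the bounds of [1], and it allows positive variances that tend to zero.

## 2. Previous work and what is new

For one path, Lapidoth and Moser [2] proved $C(P)=\log\log P+O(1)$ and identified the constant term for ergodic fading. Theorem 1 is due to Koch and Lapidoth [1]. Their proof of (i) adapts an argument for channels that heat up [3]. Later work simplified the duality method of [2] for Gaussian block fading [4] and proved analogous results for networks [5]. I know of no proof of Theorem 1 simpler than the one in [1].

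That proof consists of three separate analytic arguments.

- **Part (i)** uses a duality bound with a Cauchy-type output density tuned to an earlier output. It also needs a stochastic-ordering lemma from [2] and an appendix on the conditional entropy power inequality.
- **The upper bound in (iii)** uses a second duality bound, with a Gamma-type density whose shape depends on the SNR, and asymptotics of the Gamma function.
- **The lower bounds** use log-uniform circularly symmetric inputs, polar-coordinate entropy identities, and a mutual-information lemma from [6].

**The new ingredient is Lemma 2.** It is a two-sided comparison with a noiseless integer-valued channel, and it replaces all of these devices. After the lemma, the fading and the noise play no further role. The complete proof occupies Sections 3–5. Its only non-elementary input is the classical entropy power inequality, which [1] also uses.

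Section 6 is not needed for Theorem 1. It uses the lemma to prove two sharper asymptotic results, whose upper bounds are new as far as I know. I do not reproduce the explicit additive constants of the auxiliary bounds in [1, Propositions 4 and 5].

Three ideas are retained from [1]: applying the entropy power inequality given the past gains, telescoping with the shift inequality (5) below, and increasing the transmitted power along a block (compare [6]). Approximating a noisy channel by a deterministic one within a constant gap is in the spirit of [7]. Viewing flat fading as additive noise on a logarithmic scale is folklore.

## 3. Three standard inequalities

Gibbs' inequality says that the entropy of a random variable $\xi$ is at most $\log(\text{total mass of }w)-\mathbb E\log w(\xi)$, for any positive weight $w$ of finite mass. We use two weights.

On $\mathbb Z$, the weight $e^{-|j|/\mu}$ has mass $1+2/(e^{1/\mu}-1)\le1+2\mu$. Hence, for integer-valued $N$ and any $\mu>0$,

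$$H(N)\le\log(1+2\mu)+\mathbb E|N|/\mu. \tag{1}$$

On $\mathbb C$, the weight $\max(|z|,1/|z|)\,e^{-|z|^2}$ has mass at most $2\pi\int_0^\infty(1+t^2)e^{-t^2}dt=\frac32\pi^{3/2}<\pi e$. Hence, for complex $G$ with finite variance and finite entropy,

$$\mathbb E\bigl|\log|G|\bigr|\le\mathbb E|G|^2+\log(\pi e)-h(G). \tag{2}$$

Finally, let $\xi_1,\dots,\xi_s$ be independent complex random variables with finite variances and entropies. The Shannon–Stam entropy power inequality [8, Theorem 17.7.3] states that $e^{h(\sum\xi_i)}\ge\sum e^{h(\xi_i)}$. Since $h(a\xi)=h(\xi)+\log|a|^2$ and the logarithm is concave, it gives Lieb's form [9]:

$$h\Bigl(\sum_i a_i\xi_i\Bigr)\ge\sum_i|a_i|^2h(\xi_i)\qquad\text{whenever }\sum_i|a_i|^2=1. \tag{3}$$

This form is linear in the entropies. By averaging, it also holds for conditional entropies when the $\xi_i$ are conditionally independent.

## 4. Reduction to a noiseless channel

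Define the *received power* and its *level* by

$$V_k=1+\sum_{\ell\ge0}\alpha_\ell|X_{k-\ell}|^2,\qquad M_k=\lfloor\log V_k\rfloor\in\{0,1,2,\dots\}.$$

Both are functions of the input. We have $V_k=\mathbb E\bigl[|Y_k|^2\mid X^n\bigr]$ for $1\le k\le n$, and $M_k=0$ for $k\le0$.

**Lemma 2.** *For every input with finite second moments,*

$$H(M^n)-(8+2\delta)\,n\;\le\;I(X^n;Y^n)\;\le\;H(M^n)+(1+\delta)\,n .$$

*Proof.* Normalize the output by setting $G_k=e^{-M_k/2}Y_k$. We claim that

$$\mathbb E|G_k|^2\le e,\qquad h(G_k)\ge h(G_k\mid G^{k-1},X^n)\ge\log(\pi e)-\delta. \tag{4}$$

The first bound holds because $1\le V_ke^{-M_k}<e$.

For the entropy bound, fix the value of $X^n$. Then $Y_k/\sqrt{V_k}=\sum a_i\xi_i$ with $\sum|a_i|^2=1$, where the $\xi_i$ are $Z_k$ and the variables $F_{k,\ell}/\sqrt{\alpha_\ell}$ with $\ell<k$ and $\alpha_\ell>0$. Condition on the gains and the noise before time $k$; these determine $G^{k-1}$. The $\xi_i$ remain independent. Each has conditional entropy at least its entropy rate, by stationarity, and hence at least $\log(\pi e)-\delta$. By (3), so does $Y_k/\sqrt{V_k}$. Multiplying by $(V_ke^{-M_k})^{1/2}\ge1$ cannot decrease entropy, so (4) follows.

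*Upper bound.* The pair $(G^n,M^n)$ determines $Y^n$, so

$$I(X^n;Y^n)\le H(M^n)+I(X^n;G^n)\le H(M^n)+\sum_{k=1}^n\bigl[h(G_k)-h(G_k\mid G^{k-1},X^n)\bigr].$$

Since $h(G_k)\le\log(\pi e\,\mathbb E|G_k|^2)$, each bracket is at most $1+\delta$ by (4).

*Lower bound.* Let $D_k=\lfloor\log|G_k|^2\rfloor$. Then $M_k=\lfloor\log|Y_k|^2\rfloor-D_k$, so the pair $(Y^n,D^n)$ determines $M^n$. Therefore

$$H(M^n)=I(X^n;M^n)\le I(X^n;Y^n)+\sum_{k=1}^nH(D_k).$$

By (2) and (4), $\mathbb E|D_k|\le1+2(e+\delta)$. Now (1) with $\mu=1$ gives $H(D_k)\le8+2\delta$. ∎

## 5. Proof of Theorem 1

Write $A=\sum_\ell\alpha_\ell$.

### 5.1 Part (i): levels that cannot fall quickly have bounded entropy rate

By hypothesis there are $\rho>0$ and an integer $d\ge1$ with $\alpha_{\ell+1}\ge\rho\alpha_\ell>0$ for all $\ell\ge d$. Thus $\alpha_{\ell+d}\ge\rho^d\alpha_\ell$ for $\ell\ge d$, and $\alpha_{\ell+d}>0$ for the finitely many $\ell<d$. So for some integer $c\ge1$,

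$$\alpha_{\ell+d}\ge e^{-c}\alpha_\ell\qquad\text{for all }\ell\ge0. \tag{5}$$

This gives $V_k\ge e^{-c}V_{k-d}$. Hence the integers

$$N_k=M_k-M_{k-d}+c\qquad(1\le k\le n)$$

are nonnegative. They determine $M^n$, and their sum telescopes:

$$\sum_{k=1}^n\mathbb EN_k=cn+\sum_{k=n-d+1}^n\mathbb EM_k\le cn+d\log(1+\bar\alpha nP).$$

The last step uses $\mathbb EM_k\le\log\mathbb EV_k$. By (1) with $\mu=c$,

$$H(M^n)\le\sum_{k=1}^nH(N_k)\le n\log(1+2c)+n+\frac dc\log(1+\bar\alpha nP).$$

Apply Lemma 2, divide by $n$, and let $n\to\infty$. For every $P$ we obtain

$$C(P)\le\log(1+2c)+2+\delta. \tag{6}$$

This proves (i).

### 5.2 The upper bound in (iii): the mean level is about log P

Let $\mu=\log(1+AP)$. By Jensen's inequality,

$$\frac1n\sum_{k=1}^n\mathbb EM_k\le\log\Bigl(\frac1n\sum_{k=1}^n\mathbb EV_k\Bigr)\le\mu.$$

Apply (1) to each $M_k$, and then Lemma 2:

$$C(P)\le\log(1+2\mu)+2+\delta=\log\log P+O(1). \tag{7}$$

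### 5.3 The lower bounds: a rising input can be read from its levels

Suppose $A<\infty$, and put $B=e(A+2)/\alpha_0>1$. We claim that for integers $m\ge1$ and $T>L\ge0$,

$$B^{mT}\le P\ \text{ and }\ B^{mT}\sum_{\ell>L}\alpha_\ell\le1\quad\Longrightarrow\quad C(P)\ge\Bigl(1-\frac LT\Bigr)\log m-8-2\delta. \tag{8}$$

Let the $U_k$ be independent and uniform on $\{0,\dots,m-1\}$. Send the positive numbers $X_k$ given by

$$X_k^2=B^{\,m\,(k\bmod T)+U_k}\in[1,B^{mT}).$$

They satisfy the power constraint. Call $k$ *good* if $(k\bmod T)\ge L$. At a good time, the previous $L$ inputs are at most $X_k$, and all older inputs together contribute at most 1 to $V_k$. Hence

$$\alpha_0X_k^2\le V_k\le(A+2)X_k^2.$$

So $X_k^2\in[t,Bt)$, where $t=e^{M_k}/(A+2)$. This interval contains only one integer power of $B$, so $M_k$ determines $U_k$. It follows that $H(M^n)\ge\lfloor n/T\rfloor(T-L)\log m$, and Lemma 2 gives (8).

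**Part (ii).** The hypothesis says that $\sum_\ell\alpha_\ell z^\ell$ converges for every $z$. In particular $A<\infty$. Given $m$, choose $L\ge1$ with $\sum_{\ell>L}\alpha_\ell B^{2m\ell}\le1$, and take $T=2L$. Then (8) gives $C(P)\ge\frac12\log m-8-2\delta$ for all large $P$. Since $m$ is arbitrary, (ii) follows.

**Part (iii).** Let $L$ be the largest index with $\alpha_L>0$. For large $P$, take $T=\lceil\log\log P\rceil$ and $m=\lfloor\log P/(T\log B)\rfloor$. Then (8) gives

$$C(P)\ge\log\log P-\log\log\log P-O(1). \tag{9}$$

Together with (7), this proves (iii) and completes the proof of Theorem 1. ∎

**Remark.** As in [1], the lower bounds need only $h_0>-\infty$ rather than $\delta<\infty$. Given the input, $G_k$ is $e^{-M_k/2}X_kF_{k,0}$ plus an independent term. At good times this gives $h(G_k)\ge h_0-\log(A+2)$. The lower-bound argument of Lemma 2, applied to the good $M_k$ only, then yields (8) with a different additive constant.

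## 6. Two by-products

**Theorem 3.**

*(a) If $\alpha_\ell=\rho^\ell$, then as $\rho\to0$ with $\delta$ bounded,*

$$\sup_PC(P)=\log\log(1/\rho)+O(1).$$

*(b) If the number of nonzero $\alpha_\ell$ is finite and at least two, then as $P\to\infty$,*

$$C(P)=\log\log P-\log\log\log P+O(1).$$

The corresponding upper bounds in [1] are $\frac12\log(1/\rho)+O(1)$ and $\log\log P+O(1)$. The lower bound in (b) can also be obtained from [1, Proposition 5]. Part (b) shows that a second path costs an unbounded amount of capacity, although it leaves the leading term unchanged.

*Proof of (a).* For the upper bound, use (6) with $d=1$ and $c=\lceil\log(1/\rho)\rceil$. For the lower bound, small $\rho$ gives $B\le4e$ and $\sum_{\ell>0}\alpha_\ell\le2\rho$. Apply (8) with $L=0$, $T=1$ and $m=\lfloor\log(1/(2\rho))/\log(4e)\rfloor$. ∎

*Proof of (b).* The lower bound is (9). For the upper bound, implied constants depend only on the channel. We take $P\ge2$ and $n$ so large that $\log(1+nP)\le n$.

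*Step 1: describing the levels.* Let $S=\{\ell:\alpha_\ell>0\}$ and $L=\max S\ge1$. Put

$$u_j=\lfloor\log(1+|X_j|^2)\rfloor,\qquad W_k=\max_{\ell\in S}u_{k-\ell},\qquad\Delta_k=W_k-W_{k-L}.$$

Let $J_k$ be the largest $j\in k-S$ with $u_j=W_k$. We have $|M_k-W_k|=O(1)$, and $J_k$ takes at most $L+1$ values. Hence

$$H(M^n)\le H(W^n\mid J^n)+O(n). \tag{10}$$

Let $R$ be the set of $k\le n$ such that $J_k=J_i$ for some $1\le i<k$, and let $r=\mathbb E|R|/n\in[0,1)$. The sequence $J^n$ determines $R$, and for each $k\in R$ it identifies an earlier $W_i$ equal to $W_k$. So, given $J^n$, the differences $(\Delta_k)_{k\notin R}$ determine $W^n$.

*Step 2: few repeats force small differences.* Since $0,L\in S$, both $W_k$ and $W_{k-L}$ are at least $u_{k-L}$. Thus $|\Delta_k|\le W_k+W_{k-L}-2u_{k-L}$. The indices $J_k$ with $k\notin R$ are distinct, so $\sum_{k\notin R}W_k\le\sum_{j\le n}u_j$. Combining these facts,

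$$\sum_{k=1}^n|\Delta_k|\le2\sum_{k=1}^nW_k-2\sum_{j\le n-L}u_j\le2\sum_{k\in R}W_k+2\sum_{j=n-L+1}^nu_j .$$

Put $\lambda=\log(1+P)>1$. We have

$$W_k\le\lambda+e^{W_k-\lambda},\qquad\sum_{k=1}^n\mathbb E\,e^{W_k-\lambda}\le(L+1)n,\qquad\mathbb Eu_j\le\log(1+nP)\le n,$$

where the last two bounds follow from the power constraint. Therefore $\mathbb E\sum_k|\Delta_k|=O\bigl(n(1+r\lambda)\bigr)$.

*Step 3: the trade-off.* Condition on $J^n$, apply (1) with $\mu=1+r\lambda$ to each $\Delta_k$ with $k\notin R$, and average. This gives

$$H(W^n\mid J^n)\le n(1-r)\log(1+r\lambda)+O(n). \tag{11}$$

For $0<r<1$ we have $r^{-r}\le e$ and $r\lambda^{-r}\le1/(e\log\lambda)$. Hence

$$(1+r\lambda)^{1-r}\le1+(r\lambda)^{1-r}=1+\lambda\cdot r^{-r}\cdot r\lambda^{-r}\le1+\frac\lambda{\log\lambda}.$$

The resulting bound also holds for $r=0$. With (10), (11) and Lemma 2, it yields $C(P)\le\log(1+\lambda/\log\lambda)+O(1)$, as required. ∎

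## References

1. T. Koch and A. Lapidoth, "On multipath fading channels at high SNR," *IEEE Trans. Inf. Theory* 56(12) (2010), 5945–5957. Numbering here follows arXiv:0901.0521. Conference versions: arXiv:0711.3152, 0801.0672 and 0810.2208.
2. A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49(10) (2003), 2426–2467.
3. T. Koch, A. Lapidoth and P. P. Sotiriadis, "Channels that heat up," arXiv:0805.4583.
4. G. Durisi and H. Bölcskei, "High-SNR capacity of wireless communication channels in the noncoherent setting: a primer," arXiv:1105.1246.
5. G. Villacrés, T. Koch and G. Vazquez-Vilar, "Fundamental limits of noncoherent massive random access networks," arXiv:2509.21300.
6. A. Lapidoth, "On the high-SNR capacity of non-coherent networks," arXiv:cs/0411098.
7. A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: a deterministic approach," *IEEE Trans. Inf. Theory* 57(4) (2011), 1872–1905.
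8. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
9. E. H. Lieb, "Proof of an entropy conjecture of Wehrl," *Comm. Math. Phys.* 62 (1978), 35–41.
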